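# A short proof of the coalescent limits for logistic branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garrett and Nava Trejo proved that the genealogy of a logistic branching process with large carrying capacity converges to the Kingman, Beta or Bolthausen–Sznitman coalescent, according to the tail of the offspring law. We give a short, self-contained proof of all three cases. It consists of a coupling, dominated convergence, and a drift computation for the reciprocal of the population size. The proof gives convergence in total variation, and it requires only that the initial population size tend to infinity.

## 1. Introduction

### The theorem

Fix $b,c,d>0$ and a probability law $(p_\ell)_{\ell\ge1}$ whose mean $m\le\infty$ satisfies $bm>d$. Each individual gives birth to $\ell$ children at rate $bp_\ell$, and survives the birth. When the population has size $n$, each individual dies at rate $d+cn/K$. The size $N_s=N^K_s$ is therefore a Markov chain with generator
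$$
Lf(n)=bn\sum_{\ell\ge1}p_\ell\,[f(n+\ell)-f(n)]+n\Big(d+\frac{cn}{K}\Big)[f(n-1)-f(n)].
$$

We consider three cases, each with an exponent $\beta$ and a finite measure $\Lambda_0$ on $[0,1]$. As in [GN], $p_0>0$ denotes a tail constant, not a probability.

| Case | Assumption | $\beta$ | $\Lambda_0$ |
|---|---|---|---|
| (i) Kingman | $m^{(2)}=\sum_\ell \ell^2p_\ell<\infty$ | $1$ | $b(m+m^{(2)})\,\delta_0$ |
| (ii) Beta | $p_\ell\sim p_0\ell^{-1-\alpha}$, $1<\alpha<2$ | $\alpha-1$ | $bp_0\,u^{1-\alpha}(1-u)^{\alpha-1}\,\mathrm du$ |
| (iii) Bolthausen–Sznitman | $p_\ell\sim p_0\ell^{-2}$ | $0$ | $bp_0\,\mathrm du$ |

In cases (i) and (ii) put
$$
\rho=bm-d,\qquad n_*=\rho/c,\qquad a=n_*K .
$$
In case (iii) put $\alpha=1$, and read the symbols $n_*^{-\beta}$ and $a^{-\beta}$ as $1$.

Fix $k\ge2$ and $T>0$, and write $t=K^\beta T$ and $[k]=\{1,\dots,k\}$. Sample $k$ individuals uniformly without replacement at time $t$. For $0\le s\le t$, let $\Pi^K(s)$ be the partition of $[k]$ that groups the sampled individuals having the same ancestor at time $t-s$. We take the càdlàg version, and define $\Pi^K$ arbitrarily if $N_t<k$.

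For a finite measure $\Lambda$ on $[0,1]$, the $\Lambda$-coalescent on $[k]$ starts from singletons. When it has $r$ blocks, each given set of $j\ge2$ blocks merges at rate $\int u^{j-2}(1-u)^{r-j}\Lambda(\mathrm du)$.

**Theorem.** *In each of the three cases, suppose that $N_0^K\to\infty$ in probability as $K\to\infty$. Then the law of $(\Pi^K(K^\beta s))_{0\le s\le T}$ converges in total variation to that of the $\Lambda$-coalescent on $[k]$ run for time $T$, where $\Lambda=n_*^{-\beta}\Lambda_0$. In particular, it converges weakly in the Skorokhod topology.*

This contains the main theorem of Garrett and Nava Trejo [GN, Theorem 1.7]. That theorem asserts weak convergence to the same limits under the following hypotheses:

- in (i), a moment of order greater than $2$, and $N_0^K/K\to n_*$ in probability;
- in (ii), tightness of $N_0^K/K$ in $(0,\infty)$;
- in (iii), tightness of $N_0^K/(K\log K)$ in $(0,\infty)$.

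Each implies that $N_0^K\to\infty$ in probability. The neutral types carried by individuals in [GN] do not affect $\Pi^K$. We omit them, and do not discuss the separate results of [GN] on types and spatial positions.

### Previous results

Forien [F] proved that neutral type frequencies converge to the corresponding $\Lambda$-Fleming–Viot processes, and left the convergence of genealogies open.

The proof in [GN] is the only earlier one I know that covers all three cases. It builds a lookdown representation, justifies it by the Markov mapping theorem, and identifies its limit through martingale problems. It imports separate population-size estimates from [F] for each case. Cases (ii) and (iii) also use a stochastic averaging theorem, Forien's identification of the limiting occupation measure, and an appendix of uniform rate estimates.

Independently, André, Foutel-Rodier and Schertzer [AFS] proved the Kingman limit under a second-moment assumption, for populations started near equilibrium. They allow more general density dependence than we do. Their proof uses a spinal change of measure and a recursion for penalized moments.

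### What is new

The contribution is a proof that needs none of this machinery and no result from [F], [GN] or [AFS]. It has three steps.

1. A direct coupling bounds the distance between the genealogy and a coalescent by an integrated error in the merger rates. No tightness argument or martingale problem is needed.
2. As functions of the unscaled size $n$, the merger rates do not involve $K$. One limit as $n\to\infty$ thus replaces the uniform estimates.
3. The substitution $w=1/n$ linearizes the logistic equation. In cases (i) and (ii), one drift inequality for the bounded function $(1/n-1/a)^2$ gives both survival and concentration. In case (iii) concentration is unnecessary, and the scale $K\log K$ never appears.

To my knowledge, total variation convergence and the hypothesis $N_0^K\to\infty$ are also new for this model.

Several ideas are borrowed, although we prove what we use. Conditioning a genealogy on the population size is classical; see [DK, KK]. The random sets in Section 2 are those that drive the lookdown construction [DK], and [GN] also counts them. We use Pitman's Poisson construction of coalescents [P] and a compensator bound of the kind studied by Brown [Br]. The factor $n^{1-\alpha}$ in the rates, and its disappearance at $\alpha=1$, are familiar from continuous-state branching [BL, B+].

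### Two elementary facts

*The chain does not explode.* In all three cases $p_\ell\le C\ell^{-2}$ for some $C$. Let $f(n)=3+\log(1+n)$. Since $\log(1+x)\le\min(x,\sqrt x)$, for $n\ge1$ we have
$$
Lf(n)\le bC\Big(\sum_{\ell\le n}\ell^{-1}+\sqrt n\sum_{\ell>n}\ell^{-3/2}\Big)\le bC f(n).
$$
A nonnegative function with $f(n)\to\infty$ and $Lf\le \text{const}\cdot f$ rules out explosion [MT, Theorem 2.1].

*Dynkin's inequality.* For an integer $M\ge k$, let
$$
\tau=\inf\{s\ge0:N_s\le M\}.
$$
Suppose that $f\ge0$ is bounded and that $Lf(n)\le-\theta f(n)+C$ for all $n>M$, where $\theta,C\ge0$. Then
$$
\mathbb E\big[e^{\theta(s\wedge\tau)}f(N_{s\wedge\tau})\big]\le \mathbb Ef(N_0)+C\int_0^se^{\theta u}\,\mathrm du. \tag{1}
$$
To see this, also stop when $N$ exceeds a large level, so that the jump rates are bounded. Apply Dynkin's formula, and let the level tend to infinity using Fatou's lemma.

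## 2. Coupling the genealogy with a coalescent

A birth taking the size from $n$ to $n+\ell$ involves $\ell+1$ individuals: the parent and its children. Let $F_{n,\ell}$ be a uniformly random $(\ell+1)$-element subset of $[n+\ell]$. For $J\subseteq[k]$ with $|J|\ge2$, put
$$
q_J(n)=bn\sum_{\ell\ge1}p_\ell\,\mathbb P\big(F_{n,\ell}\cap[k]=J\big)\quad(n\ge1),\qquad q_J(0)=0.
$$
For $n\ge k$ this depends on $J$ only through $j=|J|$, and we write it as $q_j(n)$. Write $\mathrm{TV}(X,Y)=\sup_H|\mathbb P(X\in H)-\mathbb P(Y\in H)|$, the supremum being over measurable sets.

**Lemma 1.** *Let $\Lambda'$ be a finite measure on $[0,1]$, let $\Pi'$ be the $\Lambda'$-coalescent on $[k]$ run for time $t$, and put $\lambda_j=\int u^{j-2}(1-u)^{k-j}\Lambda'(\mathrm du)$. For every $M\ge k$,*
$$
\mathrm{TV}(\Pi^K,\Pi')\le\mathbb P(\tau\le t)+\sum_{j=2}^k\binom kj\,\mathbb E\int_0^{t\wedge\tau}|q_j(N_s)-\lambda_j|\,\mathrm ds. \tag{2}
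$$

**Proof.** A *mark* is a pair $(s,J)$ with $0<s<t$, $J\subseteq[k]$ and $|J|\ge2$. A finite set $\xi$ of marks with distinct times determines a partition-valued path $\Psi(\xi)$, as follows. Start from singletons. For each mark $(s,J)$, at time $t-s$ list the current blocks $B_1,\dots,B_r$ in order of their least elements, and merge those with index in $J$.

*Poisson marks give the coalescent.* Suppose that, for each $J$, the marks with set $J$ form an independent Poisson process of rate $\lambda_{|J|}$. The same is then true after time reversal. With $r$ blocks present, the blocks indexed by a given $I\subseteq[r]$, $|I|\ge2$, merge at rate
$$
\sum_{J:\,J\cap[r]=I}\lambda_{|J|}=\int u^{|I|-2}(1-u)^{r-|I|}\Lambda'(\mathrm du),
$$
by the binomial theorem. So $\Psi$ turns these marks into a copy of $\Pi'$.

*Birth marks give the genealogy.* At each jump $n\to n+\ell$ of $N$, occurring at a time $s<t$, draw an independent copy of $F_{n,\ell}$. Record the mark $(s,F_{n,\ell}\cap[k])$ if this intersection has at least two elements. Call the resulting set of marks $\xi$. We claim that, given a path of $N$ with $N_t\ge k$, the processes $\Pi^K$ and $\Psi(\xi)$ have the same law.

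Condition on such a path, with successive values $n_0,\dots,n_\nu$ on $[0,t]$. All rates depend only on the population size, so at each jump the individual that reproduces or dies is still chosen uniformly from the living. In each period between jumps, number the living individuals in a fresh, independent, uniformly random order. Let
$$
A_i:[n_i]\to[n_{i-1}]
$$
send an individual's number after jump $i$ to the number of its ancestor just before that jump.

Given everything before jump $i$, the number of the reproducing or dying individual is uniform, and so is the new numbering. The conditional law of $A_i$ therefore depends only on $(n_{i-1},n_i)$. Hence $A_1,\dots,A_\nu$ are independent. At a death, $A_i$ is injective and no lineages merge. At a birth of $\ell$ children, $A_i$ identifies exactly the numbers of the parent and its children. These form a uniform $(\ell+1)$-element subset $F_i$ of $[n_i]$.

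Take the sample to be the individuals numbered $1,\dots,k$ at time $t$, and trace it backwards. The maps $A_{i+1},\dots,A_\nu$ determine the blocks $B_1,\dots,B_r$ present on reaching jump $i$, and the distinct numbers $x_1,\dots,x_r$ of their ancestors. At a birth, the blocks that merge are those indexed by $\{v:x_v\in F_i\}$. Since $F_i$ is uniform and independent of $A_{i+1},\dots,A_\nu$, this set has the conditional law of $F_i\cap[r]$. That is the transition rule of $\Psi(\xi)$, which proves the claim.

*Coupling the marks.* Now drop the conditioning and run time forwards. When the size is $n$, the set $\xi$ gains marks with set $J$ at rate $q_J(n)$. Form $\xi'$ as follows:

- keep each such mark with probability $\min\{1,\lambda_{|J|}/q_J(n)\}$, where $n$ is the size just before the birth;
- add further marks with set $J$ at rate $(\lambda_{|J|}-q_J(n))^+$.

Whatever the past, $\xi'$ gains marks with set $J$ at rate $\lambda_{|J|}$, and it gains them one at a time. It therefore consists of independent Poisson processes, and $\Psi(\xi')$ has the law of $\Pi'$.

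Deletions and additions occur at total rate $\sum_J|q_J(N_s)-\lambda_{|J|}|$. Their expected number up to time $t\wedge\tau$ is the sum in (2), which thus bounds $\mathbb P(\xi\ne\xi',\,\tau>t)$. The event $\{\tau>t\}$ is determined by $N$ and implies $N_t\ge k$. So, for every measurable set $H$ of paths,
$$
\begin{aligned}
\mathbb P(\Pi^K\in H)&\le\mathbb P(\tau\le t)+\mathbb P(\Psi(\xi)\in H,\ \tau>t)\\
&\le\mathbb P(\tau\le t)+\mathbb P(\xi\ne\xi',\ \tau>t)+\mathbb P(\Pi'\in H).
\end{aligned}
$$
Applying this also to the complement of $H$ gives (2). ∎

## 3. The merger rates

**Lemma 2.** *For $2\le j\le k$,*
$$
\lim_{n\to\infty}n^\beta q_j(n)=\kappa_j:=\int u^{j-2}(1-u)^{k-j}\Lambda_0(\mathrm du).
$$

**Proof.** Write $(x)_i=x(x-1)\cdots(x-i+1)$. For $n\ge k$ we have $q_j(n)=bn\sum_\ell p_\ell h(n,\ell)$, where
$$
h(n,\ell)=\mathbb P\big(F_{n,\ell}\cap[k]=[j]\big)=\frac{(\ell+1)_j\,(n-1)_{k-j}}{(n+\ell)_k}.
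$$
This event forces $1,2\in F_{n,\ell}$, so
$$
h(n,\ell)\le\frac{(\ell+1)_2}{(n+\ell)_2}\le\min\Big\{1,\frac{2\ell^2}{n^2}\Big\}. \tag{3}
$$

*Case (i).* For fixed $\ell$, the quantity $n^2h(n,\ell)$ tends to $\ell(\ell+1)$ if $j=2$, and to $0$ if $j\ge3$. It is at most $2\ell^2$ by (3). Dominated convergence gives
$$
nq_j(n)\to b(m+m^{(2)})\mathbf 1_{\{j=2\}}=\kappa_j .
$$

*Cases (ii) and (iii).* Write the sum as an integral:
$$
n^{\alpha-1}q_j(n)=b\int_0^\infty n^{1+\alpha}\,p_{\lceil nx\rceil}\,h(n,\lceil nx\rceil)\,\mathrm dx.
$$
For each $x>0$ the integrand tends to $p_0\,x^{j-1-\alpha}(1+x)^{-k}$. Choose $C$ with $p_\ell\le C\ell^{-1-\alpha}$ for all $\ell$, and put $z=\lceil nx\rceil/n\ge x$. By (3), and because $\alpha\ge1$, the integrand is at most
$$
C\min\{z^{-1-\alpha},2z^{1-\alpha}\}\le C\min\{x^{-1-\alpha},2x^{1-\alpha}\}.
$$
The last function is integrable on $(0,\infty)$ because $0<\alpha<2$. Dominated convergence and the substitution $u=x/(1+x)$ give the limit
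$$
bp_0\int_0^\infty\frac{x^{j-1-\alpha}}{(1+x)^k}\,\mathrm dx
=bp_0\int_0^1u^{j-1-\alpha}(1-u)^{k-j+\alpha-1}\,\mathrm du=\kappa_j .
$$
∎

## 4. The reciprocal of the population size

Recall that $t=K^\beta T$ and that $\tau$ is the first time at which $N\le M$. The level $M$ will not depend on $K$.

**Lemma 3.** *Suppose that $N_0^K\to\infty$ in probability, and let $\delta>0$. For every sufficiently large $M$,*
$$
\lim_{K\to\infty}\mathbb P(\tau\le t)=0,
\qquad
\limsup_{K\to\infty}\ \mathbb E\int_0^{t\wedge\tau}\big|N_s^{-\beta}-a^{-\beta}\big|\,\mathrm ds\le\delta .
$$

**Proof.** Put $w(n)=1/n$ for $n\ge1$, and $w(0)=1$. From a state $n\ge2$, a birth of $\ell$ children lowers $w$ by $\ell/(n(n+\ell))$, and a death raises it by $1/(n(n-1))$. Therefore
$$
Lw(n)=-\frac{bm_n}{n}+\frac{n}{n-1}\Big(\frac dn+\frac cK\Big),
\qquad\text{where }\ m_n=\sum_\ell p_\ell\frac{n\ell}{n+\ell}. \tag{4}
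$$
By monotone convergence, $m_n\uparrow m$.

*Case (iii).* Here $\beta=0$, so the integral in the statement vanishes and $t=T$. Since $m=\infty$, every large $M$ satisfies $bm_M\ge2d$. Then (4) gives $Lw(n)\le2c/K$ for $n>M$. By (1) with $\theta=0$,
$$
\frac1M\,\mathbb P(\tau\le T)\le\mathbb Ew(N_0)+\frac{2cT}{K}\longrightarrow0 .
$$

*Cases (i) and (ii).* Put $V=(w-1/a)^2$ and fix $\eta\in(0,1]$. We first show that, for all large $M$ and all $K$,
$$
LV(n)\le-\rho V(n)+\frac{\rho\eta}{a^2}\qquad(n>M). \tag{5}
$$
Since $c/K=\rho/a$, equation (4) reads
$$
Lw=-\rho\Big(w-\frac1a\Big)+R,
\qquad
R(n)=\frac{b(m-m_n)}{n}+\frac{d/n+\rho/a}{n-1}.
$$
Because $d,\rho\le bm$, the remainder satisfies
$$
0\le R\le\varepsilon_n\Big(w+\frac1a\Big),
\qquad
\varepsilon_n=b(m-m_n)+\frac{bm}{n-1}.
$$
The sequence $\varepsilon_n$ does not depend on $K$ and tends to $0$.

Let $Q$ be the sum of the squared jumps of $w$, weighted by their rates. Using $m-m_n=\sum_\ell p_\ell\,\ell^2/(n+\ell)$, we get
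$$
Q(n)=\frac b{n^2}\sum_\ell p_\ell\frac{n\ell^2}{(n+\ell)^2}+\frac{d/n+\rho/a}{(n-1)^2}
\le\frac{R(n)}{n-1}\le2w(n)R(n).
$$
Expand the square in $V$, and then use $w(w+1/a)\le(w+1/a)^2\le2V+8/a^2$:
$$
\begin{aligned}
LV=2\Big(w-\frac1a\Big)Lw+Q
&\le-2\rho V+4wR\\
&\le-2\rho V+8\varepsilon_nV+\frac{32\varepsilon_n}{a^2}.
\end{aligned}
$$
This proves (5) for any $M$ such that $32\varepsilon_n\le\rho\eta$ for all $n>M$.

Both assertions of the lemma now follow from (5). Put $\sigma_K=(\mathbb EV(N_0))^{1/2}$. Since $N_0\to\infty$ in probability and $a\to\infty$, bounded convergence gives $\sigma_K\to0$.

First apply (1) with $\theta=0$. Once $a>M$, it gives
$$
\Big(\frac1M-\frac1a\Big)^2\,\mathbb P(\tau\le t)\le\sigma_K^2+\frac{\rho\eta\,t}{a^2}.
$$
The right side tends to $0$, because $t=O(K)$ and $a=n_*K$. Hence $\mathbb P(\tau\le t)\to0$.

Next apply (1) with $\theta=\rho$. It gives
$$
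\mathbb E\big[V(N_s)\mathbf 1_{\{s<\tau\}}\big]\le e^{-\rho s}\sigma_K^2+\frac{\eta}{a^2}.
$$
As $0<\beta\le1$, we have $|n^{-\beta}-a^{-\beta}|\le|1/n-1/a|^\beta=V(n)^{\beta/2}$. The function $x\mapsto x^{\beta/2}$ is concave and subadditive, so Jensen's inequality yields
$$
\mathbb E\big[|N_s^{-\beta}-a^{-\beta}|\,\mathbf 1_{\{s<\tau\}}\big]
\le e^{-\beta\rho s/2}\sigma_K^\beta+\eta^{\beta/2}a^{-\beta}.
$$
The integral of the right side over $[0,t]$ is at most
$$
\frac{2\sigma_K^\beta}{\beta\rho}+\eta^{\beta/2}\,Tn_*^{-\beta}.
$$
The first term tends to $0$. The second is at most $\delta$ if $\eta$ was chosen small enough. ∎

## 5. Proof of the theorem

Fix $\delta\in(0,1]$. Choose $M\ge k$ so large that Lemma 3 applies and, by Lemma 2,
$$
|q_j(n)-\kappa_jn^{-\beta}|\le\delta n^{-\beta}\qquad(n>M,\ 2\le j\le k).
$$
For these $n$ and $j$, the triangle inequality gives
$$
|q_j(n)-\kappa_ja^{-\beta}|\le\delta a^{-\beta}+(1+\kappa_j)\,|n^{-\beta}-a^{-\beta}|.
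$$
Apply Lemma 1 with $\Lambda'=a^{-\beta}\Lambda_0=K^{-\beta}\Lambda$, for which $\lambda_j=\kappa_ja^{-\beta}$. Since $ta^{-\beta}=Tn_*^{-\beta}$, Lemma 3 gives
$$
\limsup_{K\to\infty}\mathrm{TV}(\Pi^K,\Pi')\le\delta\sum_{j=2}^k\binom kj\big(Tn_*^{-\beta}+1+\kappa_j\big).
$$
As $\delta$ is arbitrary, the distance tends to $0$. Speeding up time by $K^\beta$ preserves this distance and turns $\Pi'$ into the $\Lambda$-coalescent run for time $T$. ∎
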